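\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title[Interpolation beyond uniform separation]{Interpolating sequences in the polydisc and the unit ball beyond uniform separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

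\begin{abstract}
We prove new criteria for $H^\infty$ interpolation in several variables. The centres of disjoint pseudo-hyperbolic balls of non-decreasing radii $r_n$ in the unit ball are interpolating whenever $\sum(1-r_n)/n<\infty$, and this condition is sharp. In the polydisc the same holds up to a power of $\log n$. It follows that a sequence is interpolating if its Szeg\H{o} Gramian differs from the identity by an operator in any Schatten class. The Hilbert--Schmidt case answers a question of Dayan, Wick and Wu. In the unit ball we also introduce a Carleson condition tested on all representing measures, which lies between Berndtsson's sufficient condition and Varopoulos' necessary one. Together with weak separation it implies interpolation. It holds if and only if, for every $\varepsilon$, the sequence splits into $\varepsilon^{-O(1)}$ sequences with interpolation constant at most $1+\varepsilon$.
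\end{abstract}
\maketitle

\section{Introduction}

Let $Z=(z_n)_{n\ge1}$ be a sequence of distinct points of a domain $\Omega$. We call $Z$ \emph{interpolating} if restriction to $Z$ maps $H^\infty(\Omega)$ onto $\ell^\infty$. Its \emph{interpolation constant} $M(Z)$ is the least $M$ such that all data bounded by $1$ have an interpolant of norm at most $M$. Our domains are the products of unit balls
\[
\Omega=\B_{d_1}\times\dots\times\B_{d_q},\qquad d=d_1+\dots+d_q,
\]
so that $q=1$ gives the ball $\B_d$ and $q=d$ gives the polydisc $\D^d$. Write $z=(z^1,\dots,z^q)$, and let $\varphi_a$ be the involutive automorphism of a ball that exchanges $0$ and $a$. The pseudo-hyperbolic and the hyperbolic distance are
\[
\rho(z,w):=\max_i|\varphi_{z^i}(w^i)|,\qquad \beta(z,w):=\artanh\rho(z,w).
\]
The sequence $Z$ is
\begin{itemize}
\item \emph{weakly separated} if $\inf_{n\ne k}\rho(z_n,z_k)>0$;
\item \emph{uniformly separated} if $\inf_k\prod_{n\ne k}\rho(z_n,z_k)>0$.
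\end{itemize}
In one variable these notions settle the interpolation problem \cite{C58,C62}.

\begin{theo}[Carleson]
A sequence in $\D$ is interpolating if and only if it is uniformly separated, and if and only if it is weakly separated and $\sum_n(1-|z_n|^2)\delta_{z_n}$ is a Carleson measure.
\end{theo}

In several variables the two conditions come apart \cite{B,BCL,V72}.

\begin{theo}[Berndtsson; Berndtsson, Chang and Lin; Varopoulos]\label{t:known}
In $\B_d$ and in $\D^d$, uniformly separated sequences are interpolating, and interpolating sequences are weakly separated and generate a Carleson measure for the Hardy space $H^2$. If $d\ge2$, neither implication can be reversed.
\end{theo}

Agler and McCarthy \cite{AM} characterized the interpolating sequences of the bidisc through the Gramians of all admissible kernels. Amar \cite{A} obtained necessary conditions in the ball, and Maletzki \cite{M} a sufficient condition valid in every dual uniform algebra. Uniform separation has nevertheless remained the basic geometric sufficient condition. It forces $\sum_n(1-\rho(0,z_n))<\infty$, so it cannot reach sequences that make real use of the extra dimensions. This is the obstacle met by Dayan, Wick and Wu \cite{DWW} in their study of random sequences, which was continued in \cite{CDL}.

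Our aim is to remove this obstacle. Given a non-decreasing sequence $(r_n)$ in $(0,1)$, we call $Z$ an \emph{$(r_n)$-packing} if the balls $\{z:\rho(z,z_n)<r_n\}$ are pairwise disjoint. Equivalently,
\[
\beta(z_n,z_k)\ge\artanh r_n+\artanh r_k\qquad(n\ne k).
\]
A packing with $\sum(1-r_n)<\infty$ is uniformly separated. The first main result shows that far smaller balls already force interpolation.

\begin{theo}\label{t:pack}
Let $(r_n)$ be a non-decreasing sequence in $(0,1)$.
\begin{itemize}
\item[(i)] If
\begin{equation}\label{e:series}
\sum_{n\ge2}\frac{(1-r_n)(\log n)^{q-1}}{n}<\infty,
\end{equation}
then every $(r_n)$-packing in $\Omega$ is interpolating.
\item[(ii)] If $\sum_n(1-r_n)/n=\infty$, then some $(r_n)$-packing in $\Omega$ is not interpolating.
\end{itemize}
\end{theo}

In the ball, therefore, all $(r_n)$-packings are interpolating exactly when $\sum(1-r_n)/n$ converges, whatever the dimension. Nothing is assumed about the position of the points relative to the boundary.

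Let $G$ be the \emph{Szeg\H{o} Gramian} of $Z$, that is, the Gram matrix of the normalized reproducing kernels of $H^2(\Omega)$ at the points $z_n$. Question 2 of \cite{DWW} asks whether a sequence in $\D^d$ must be interpolating when $G-I$ is Hilbert--Schmidt. This was known for $d=1$; see \cite{GMPW}. The answer is yes in every dimension, under a much weaker hypothesis. We write $s_n$ for singular values.

\begin{theo}\label{t:gram}
\begin{itemize}
\item[(i)] If $G-I$ is compact and $s_n(G-I)=O((\log n)^{-\gamma})$ for some $\gamma>qd$, then $Z$ is interpolating. In particular, this is so if $G-I$ belongs to a Schatten class $S_p$ with $p<\infty$.
\item[(ii)] If $d\ge2$, there is a sequence that is not interpolating for which $G-I$ is compact and $s_n(G-I)=O((\log n)^{-1/2})$.
\end{itemize}
\end{theo}

Since Theorem \ref{t:pack} is deterministic, it applies to random sequences without any rotational symmetry. The case $\Omega=\D$ of the next result is due to Hartmann and Massaneda \cite{HM}.

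\begin{coro}\label{c:poisson}
Let $\nu$ be a non-atomic measure on $\Omega$ that is finite on compact sets, and put $J:=(\nu\times\nu)\{(z,w):\beta(z,w)<1\}$. The Poisson process of intensity $\nu$ is interpolating with probability $1$ if $J<\infty$, and with probability $0$ if $J=\infty$.
\end{coro}

In the unit ball we obtain a M\"obius invariant criterion that has a converse. Let $\Sp$ be the unit sphere and $\sigma$ its normalized surface measure. Let $\M_z$ be the set of \emph{representing measures} of $z$, that is, of the probability measures $\mu$ on $\Sp$ with $\int f\,d\mu=f(z)$ for all holomorphic polynomials $f$. Put
\[
p_w(\zeta):=\frac{1-|w|}{1-\ip{\zeta}{w}},\qquad
K_s(a):=\sup_{\mu\in\M_0}\ \sum_n\int_{\Sp}|p_{\varphi_a(z_n)}|^s\,d\mu .
\]

\begin{theo}\label{t:ball}
For a sequence $Z$ in $\B_d$ the following are equivalent:
\begin{itemize}
\item[(a)] $\sup_{a\in Z}K_s(a)<\infty$ for some $s\ge2$;
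\item[(b)] $\sup_{a\in\B_d}K_s(a)<\infty$ for some $s\ge2$;
\item[(c)] there is $L$ such that, for every $\varepsilon\in(0,1)$, $Z$ is a union of at most $L\varepsilon^{-L}$ sequences with interpolation constant at most $1+\varepsilon$.
\end{itemize}
If these conditions hold and $Z$ is weakly separated, then $Z$ is interpolating.
\end{theo}

Both conditions of Theorem \ref{t:known} are visible here. One has $\sup_{\mu\in\M_0}\int|p_w|^sd\mu\simeq1-|w|$, so moving the supremum over $\mu$ inside the sum turns (a) into Berndtsson's condition $\sup_k\sum_n(1-\rho(z_k,z_n))<\infty$. Testing (b) only on $\mu=\sigma$, with $s>d$, gives Varopoulos' Carleson measure condition. For $d=1$ there is only one representing measure, and we recover Carleson's condition. Property (c) is an $H^\infty$ analogue of the paving of Bessel sequences by Marcus, Spielman and Srivastava \cite{MSS}.

Theorem \ref{t:ball} does not describe all interpolating sequences. Remark \ref{r:tube} shows that, for $d\ge2$, no condition that is stable under bounded hyperbolic perturbations, as (b) is, can do so.

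We construct interpolating functions by Jones' method \cite{J}, as Berndtsson did in \cite{B}. That method needs pluriharmonic majorants for sums of peak functions. Uniform separation is the price of majorizing these functions one at a time. Lemma \ref{l:major} majorizes a whole layer of them at once, at a cost that does not depend on their number. Theorem \ref{t:ball} needs in addition a colouring argument, and a way to localize an arbitrary representing measure.

Section \ref{s:pre} collects the tools. Section \ref{s:poly} proves Theorems \ref{t:pack} and \ref{t:gram} and Corollary \ref{c:poisson}, and Section \ref{s:ball} proves Theorem \ref{t:ball}.

\section{Preliminary Results}\label{s:pre}

Unless we say otherwise, constants implied by $\lesssim$ and $\simeq$ depend only on $\Omega$. We write $\A(\Omega)$ for the algebra of holomorphic functions on $\Omega$ that are continuous on $\overline\Omega$. In a product of balls, $\Sp$ denotes the product of the spheres, which is the Shilov boundary of $\A(\Omega)$, and $\sigma$ denotes the product measure.

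\subsection{Geometric tools}
We use the following facts from \cite[Chapters 2 and 5]{R}. In a ball,
\begin{equation}\label{e:mob}
1-\ip{\varphi_a(z)}{\varphi_a(w)}=\frac{(1-|a|^2)(1-\ip zw)}{(1-\ip za)(1-\ip aw)},
\end{equation}
and consequently
\begin{equation}\label{e:cosh}
\cosh\beta(z,w)=\frac{|1-\ip zw|}{\sqrt{(1-|z|^2)(1-|w|^2)}}.
\end{equation}
The function $|1-\ip zw|^{1/2}$ satisfies the triangle inequality on the closed ball. A $\beta$-ball of radius $R$ in $\Omega$ has invariant volume $\lesssim e^{2dR}$, so it contains at most $C_\delta e^{2dR}$ points of a $\delta$-separated set.

We also need a discrete form of \cite[Proposition 1.4.10]{R}: if $(\lambda_n)$ is weakly separated in $\D$ and $1<b<c$, then
\begin{equation}\label{e:FR}
\sum_n\frac{(1-|\lambda_n|^2)^b}{|1-\overline{\lambda_n}\lambda|^c}\le C(1-|\lambda|^2)^{b-c},\qquad\lambda\in\D .
\end{equation}

For $w\in\B_d$ and $A\ge1$ set
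\[
X_w(\zeta):=\frac{|w|-\ip\zeta w}{1-|w|},\qquad p_{w,A}:=\frac1{1+X_w/A}.
\]
Then $\re X_w\ge0$ on the closed ball, $X_w(w)=|w|$, and $p_{w,1}=p_w$. Hence
\begin{equation}\label{e:p}
|p_{w,A}|\le\min\{1,A|p_w|\},\qquad p_{w,A}(w)\ge\frac1{1+1/A},\qquad |p_w|^2\le\re p_w .
\end{equation}
Moreover $p_{w,A}=p_{w_A}$ for the point $w_A:=w/(|w|+A(1-|w|))$, which satisfies
\begin{equation}\label{e:anc}
1-|w_A|\le A(1-|w|),\qquad e^{2\beta(w,w_A)}\le2A .
\end{equation}
For $B\ge2$, the \emph{shadow} of $w$ with aperture $B$ is
\[
Q_B(w):=\{\zeta\in\Sp:|1-\ip\zeta w|\le B(1-|w|)\}=\{\zeta\in\Sp:|p_w(\zeta)|\ge1/B\}.
\]
Its measure is $\sigma(Q_B(w))\simeq\min\{1,B(1-|w|)\}^d$. The triangle inequality gives
\begin{equation}\label{e:engulf}
|u|\le|w|,\quad Q_B(u)\cap Q_B(w)\ne\emptyset\quad\Longrightarrow\quad Q_B(w)\subset Q_{9B}(u).
\end{equation}

In a product of balls we put $p_{w,A}(\zeta):=\prod_ip_{w^i,A}(\zeta^i)$, $p_w:=p_{w,1}$ and $Q_B(w):=\prod_iQ_B(w^i)$. For a multi-index $m=(m_1,\dots,m_q)$ of non-negative integers, let $|m|:=\sum_i m_i$ and
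\[
I_m:=\{z\in\Omega:2^{-m_i-1}<1-|z^i|\le2^{-m_i},\ i=1,\dots,q\}.
\]

\begin{lemma}\label{l:overlap}
Let $D\ge2$ and $W\subset I_m$, and suppose that $\cosh\beta(w,w')>8D$ for all distinct $w,w'\in W$. Then $\sum_{w\in W}|p_{w,D}|^{d+1}\lesssim1$ on $\overline\Omega$.
\end{lemma}

\begin{proof}
The shadows $Q_D(w)$, $w\in W$, are disjoint. Indeed, if those of $w$ and $w'$ meet, then $|1-\ip{w^i}{w'^i}|\le4D2^{-m_i}$ for every $i$, and \eqref{e:cosh} gives $\cosh\beta(w,w')\le8D$.

Fix $\zeta\in\overline\Omega$ and $\lambda\ge1$, and consider the points $w\in W$ with $|p_{w,D}(\zeta)|\ge1/\lambda$. By \eqref{e:p} they satisfy $|1-\ip{\zeta^i}{w^i}|\le\lambda D2^{-m_i}$ for all $i$. If $w_0$ is one of them, the triangle inequality shows that all their shadows $Q_D(w)$ lie in $Q_{18\lambda D}(w_0)$. Comparing measures, we see that there are $\lesssim\lambda^d$ such points. Summing over $\lambda=2^l$ finishes the proof.
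\end{proof}

\subsection{Function theoretic tools}
The first lemma is a version of Jones' construction \cite{J,B}.

\begin{lemma}\label{l:jones}
Let $Z\subset\Omega$ be totally ordered by $\prec$. Let $\phi_w\in\A(\Omega)$, $w\in Z$, satisfy $\|\phi_w\|_\infty\le1$ and $|\phi_w(w)|\ge c$. Suppose that for every $z\in Z$ and every finite $F\subset\{w\in Z:w\succ z\}$ there is $h\in\A(\Omega)$ with
\[
\re h\ge\sum_{w\in F}|\phi_w|\ \text{ on }\Sp,\qquad \re h(z)\le K .
\]
Then for each $\varepsilon\in(0,1)$ there are $\psi_z\in H^\infty(\Omega)$, $z\in Z$, such that
\[
\sum_{z\in Z}|\psi_z|\le1,\qquad|\psi_z(z)|\ge(1-\varepsilon)\,c\,e^{-K/\varepsilon}.
\]
\end{lemma}

\begin{proof}
By a normal families argument we may assume that $Z$ is finite. Let $h_z$ correspond to $F=\{w:w\succ z\}$, and put $\psi_z:=(1-\varepsilon)\phi_ze^{-h_z/\varepsilon}$. The lower bound is clear. Write $a_w:=(1-\varepsilon)|\phi_w|$. Then $-\log(1-a_w)\le a_w/(1-a_w)\le|\phi_w|/\varepsilon$, and so on $\Sp$
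\[
\sum_z|\psi_z|\le\sum_za_z\prod_{w\succ z}(1-a_w)=1-\prod_w(1-a_w)\le1 .
\]
The maximum principle extends this to $\Omega$.
\end{proof}

The passage from such functions to interpolation is standard; compare \cite{BCL}.

\begin{lemma}\label{l:interp}
Suppose that $\psi_z\in H^\infty(\Omega)$, $z\in Z$, satisfy $\sum_z|\psi_z|\le1$ and $|\psi_z(z)|\ge\theta>0$.
\begin{itemize}
\item[(i)] If $Z$ is weakly separated, then it is interpolating.
\item[(ii)] If $\theta>1/2$, then $Z$ is interpolating and $M(Z)\le1/(2\theta-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $f_z:=\psi_z/\psi_z(z)$ and $M:=1/\theta$, so that $\sum|f_z|\le M$. Let $\delta$ be the separation constant for $\rho$. The set $N_z:=\{w\ne z:|f_w(z)|>1/2\}$ has at most $2M$ elements. For $w\in N_z$ choose $b_{z,w}$ in the unit ball of $H^\infty(\Omega)$ with $b_{z,w}(w)=0$ and $|b_{z,w}(z)|\ge\delta$. The function
\[
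g_z:=\prod_{w\in N_z}b_{z,w}\prod_{w\notin N_z\cup\{z\}}(1-f_w)
\]
is holomorphic, is bounded by $e^M$, and vanishes on $Z\setminus\{z\}$. Also $|g_z(z)|\ge\delta^{2M}e^{-2M}$. Hence $\sum_za_zf_zg_z/g_z(z)$ is a bounded interpolant for any bounded data $(a_z)$.

(ii) We may assume that $\psi_z(z)>0$. The operator $a\mapsto(\sum_za_z\psi_z)|_Z$ on $\ell^\infty$ is within $2(1-\theta)$ of the identity, so its inverse has norm at most $1/(2\theta-1)$.
\end{proof}

Finally, we quote two facts about uniform algebras. The first is a form of the Hahn--Banach theorem \cite[Theorem II.2.1]{Gam}: for $z\in\B_d$ and a real continuous function $u$ on $\Sp$,
\begin{equation}\label{e:dual}
\sup_{\mu\in\M_z}\int u\,d\mu=\inf\{\re h(z):h\in\A(\B_d),\ \re h\ge u\text{ on }\Sp\}.
\end{equation}
The second is due to Varopoulos \cite{V71}; see \cite[Theorem VII.2.2]{Gar}. It applies in the form below because, by dilation, a finite set has the same interpolation constant for $\A(\B_d)$ as for $H^\infty(\B_d)$.

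\begin{theo}[Varopoulos]\label{t:var}
If $W\subset\B_d$ is finite and $M'>M(W)^2$, there are $f_w\in\A(\B_d)$, $w\in W$, with $f_w(w)=1$, $f_w=0$ on $W\setminus\{w\}$, and $\sum_w|f_w|\le M'$.
\end{theo}

\section{Packings in the Polydisc}\label{s:poly}

In this section $\Omega$ is any product of balls. The polydisc is the case to keep in mind.

\subsection{Pluriharmonic Majorants}
Put $\kappa:=(q+1)(d+1)+2$.

\begin{lemma}\label{l:major}
Let $z\in I_m$, let $W\subset I_k$ be finite, and put $t:=\max_i(k_i-m_i)$. Suppose that $D\ge2$ and that $\cosh\beta(w,w')>8D$ for all distinct $w,w'\in W$. Then there is $h\in\A(\Omega)$ with
\[
\re h\ge\sum_{w\in W}|p_w|^\kappa\ \text{ on }\overline\Omega,\qquad\re h(z)\lesssim2^{-t}+\frac1D .
\]
\end{lemma}

\begin{proof}
Fix $w\in W$. Write $s:=d+1$, $X_i:=X_{w^i}(\zeta^i)$ and $X:=\sum_iX_i$, and define
\[
a_i:=1+\frac{X_i}D,\qquad b_i:=1+\frac{X-X_i}D,\qquad P_w:=\prod_{i=1}^q(a_ib_i)^{-s},\qquad h_w:=\frac{P_w}{1+X}.
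\]
All of $a_i$, $b_i$ and $1+X$ have real part at least $1$ on $\overline\Omega$. Hence $h_w\in\A(\Omega)$ and $|P_w|\le|p_{w,D}|^{d+1}$. By Lemma \ref{l:overlap},
\begin{equation}\label{e:sumP}
\sum_{w\in W}|P_w|\le C_0\quad\text{on }\overline\Omega,
\end{equation}
where $C_0$ depends only on $\Omega$.

The factors $b_i$ are there to make $P_w$ almost positive wherever $|X|$ is small compared with $D$. Since $0\le\re X_i\le\re X$,
\[
|b_i-\overline{a_i}|=\frac{|X-2\re X_i|}{D}\le\frac{|X|}D .
\]
The logarithm is $1$-Lipschitz on the half-plane $\re x\ge1$, so $|\arg a_i+\arg b_i|\le|X|/D$. Therefore $\bigl|P_w-|P_w|\bigr|\le qs|P_w||X|/D$. Using $\re\frac1{1+X}\ge|1+X|^{-2}$ and $|X|\le|1+X|$, we obtain
\begin{equation}\label{e:key}
\re h_w\ge\frac{|P_w|}{|1+X|^2}-\frac{qs}D|P_w| .
\end{equation}

Let $\Pi:=1/|p_w|=\prod_i|1+X_i|$. Then $\Pi\ge1$ and $|X_i|\le\Pi$ for each $i$. Thus $\prod_i|a_i|\le\Pi$, while $|b_i|$ and $|1+X|$ are at most $(q+1)\Pi$. The first term on the right of \eqref{e:key} is therefore at least $c_0\Pi^{-s-qs-2}=c_0|p_w|^\kappa$, where $c_0>0$ depends only on $\Omega$. By \eqref{e:sumP} and \eqref{e:key}, the function
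\[
h:=\frac1{c_0}\Bigl(\sum_{w\in W}h_w+\frac{qsC_0}D\Bigr)
\]
satisfies the required lower bound.

At the point $z$ we have, for every $i$,
\[
\re(1+X)\ge\re(1+X_i)\ge\frac{1-|z^i|}{1-|w^i|}\ge2^{k_i-m_i-1}.
\]
Hence $|h_w(z)|\le2^{1-t}|P_w(z)|$, and \eqref{e:sumP} gives the estimate for $\re h(z)$.
\end{proof}

A single point satisfies the hypothesis for every $D$. Taking $D$ large, we see that one function $|p_w|^\kappa$ has a majorant whose value at $z$ is $\lesssim2^{-t}$.

\subsection{Sufficiency and Sharpness}

\begin{proof}[Proof of Theorem \ref{t:pack}, \textnormal{(i)}]
By \eqref{e:series}, $r_n\to1$. Put $D_n:=1/(20(1-r_n))$, and choose $n_0$ with $D_{n_0}\ge2$. If $n,n'\ge N$ are distinct, then
\begin{equation}\label{e:far}
\cosh\beta(z_n,z_{n'})\ge\frac12\cdot\frac{1+r_N}{1-r_N}>8D_N .
\end{equation}
Order $Z$ so that $z\prec w$, $z\in I_m$ and $w\in I_k$ together imply $|m|\le|k|$. We verify the hypothesis of Lemma \ref{l:jones} for $\phi_w:=p_w^\kappa$. By \eqref{e:p} we may take $c=2^{-q\kappa}$.

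Fix $z\in Z\cap I_m$ and a finite set $F$ of later points. If $F$ meets $I_k$, then $t:=\max_i(k_i-m_i)\ge0$, and $k_i-m_i\ge-(q-1)t$ for all $i$. Hence each value of $t$ arises from $\lesssim(1+t)^{q-1}$ multi-indices $k$.

For such a $k$ let $N_t:=n_0+\lfloor2^{t/2}\rfloor$. Apply Lemma \ref{l:major} separately to each $z_n\in F\cap I_k$ with $n<N_t$. Then apply it once, with $D=D_{N_t}$, to the set of the remaining points of $F\cap I_k$; this is allowed by \eqref{e:far}. Adding the resulting functions over all $k$, we get $h\in\A(\Omega)$ with $\re h\ge\sum_{w\in F}|\phi_w|$ and
\[
\re h(z)\lesssim\sum_{t\ge0}(1+t)^{q-1}\bigl(N_t2^{-t}+1-r_{N_t}\bigr).
\]
The right side depends neither on $z$ nor on $F$. It is finite by \eqref{e:series}, because for large $t$ monotonicity gives
\[
t^{q-1}(1-r_{N_t})\lesssim\sum_{2^{t/2-1}<n\le2^{t/2}}\frac{(1-r_n)(\log n)^{q-1}}n .
\]
A packing is weakly separated, so Lemma \ref{l:jones} and Lemma \ref{l:interp}(i) complete the proof.
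\end{proof}

The counterexample uses Ford discs \cite{F}, as in the geometric approach to Khinchin's theorem \cite{S}.

\begin{proof}[Proof of Theorem \ref{t:pack}, \textnormal{(ii)}]
List the reduced fractions in $[0,1)$ as $x_n=a_n/b_n$, in order of increasing denominator. There are $\simeq b^2$ of them with denominator at most $b$, so $b_n^2\lesssim n$. In the upper half-plane consider the points
\[
\xi_n:=x_n+i\,\frac{1-r_n}{2b_n^2}.
\]
The pseudo-hyperbolic disc with centre $\xi_n$ and radius $r_n$ is a Euclidean disc centred above $x_n$, whose top is at height $(1+r_n)/(2b_n^2)<b_n^{-2}$. It therefore lies in the open disc of diameter $b_n^{-2}$ tangent to $\R$ at $x_n$. These Ford discs are pairwise disjoint, so $(\xi_n)$ is an $(r_n)$-packing. It is bounded, and
\[
\sum_n\operatorname{Im}\xi_n\gtrsim\sum_n\frac{1-r_n}n=\infty .
\]
A Cayley transform gives an $(r_n)$-packing $(\lambda_n)$ in $\D$ that is not a Blaschke sequence.

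The holomorphic map $\lambda\mapsto(\lambda e_1,\dots,\lambda e_1)$, where $e_1$ is the first basis vector of each factor, embeds $\D$ isometrically in $\Omega$. The images $z_n$ of the $\lambda_n$ form an $(r_n)$-packing. A bounded holomorphic function that vanishes at $z_n$ for all $n\ge2$ vanishes on the whole embedded disc, and so also at $z_1$. Hence $(z_n)$ is not interpolating.
\end{proof}

It is convenient to restate part (i) in terms of the distances to nearest neighbours,
\[
\beta_n:=\inf_{k\ne n}\beta(z_n,z_k).
\]

\begin{coro}\label{c:near}
If $a>q$ and $\beta_n\ge a\log\log n$ for all large $n$, then $Z$ is interpolating.
\end{coro}

\begin{proof}
Every $\beta_n$ is positive, since the points are distinct and $\beta(z_n,z_k)\ge\beta_k\to\infty$. Put $R_n:=\frac12\inf_{j\ge n}\beta_j>0$ and $r_n:=\tanh R_n$. Then $(r_n)$ is non-decreasing and $Z$ is an $(r_n)$-packing. For large $n$ we have $1-r_n\le2e^{-2R_n}\le2(\log n)^{-a}$, so \eqref{e:series} holds.
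\end{proof}

For $q\ge2$ we do not know the exact threshold.

\begin{question}
Can the factor $(\log n)^{q-1}$ be removed from \eqref{e:series}?
\end{question}

\subsection{Gramians Close to the Identity}
The Szeg\H{o} kernel of $\Omega$ is $\prod_i(1-\ip{z^i}{w^i})^{-d_i}$. By \eqref{e:cosh},
\begin{equation}\label{e:G}
|G_{nk}|=\prod_{i=1}^q\bigl(\cosh\beta(z_n^i,z_k^i)\bigr)^{-d_i}\ge e^{-d\beta(z_n,z_k)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:gram}]
(i) Let $\eta_n$ be the $\ell^2$ norm of the $n$th column of $G-I$. These numbers are positive and tend to $0$, so after relabelling we may assume that they are non-increasing. By Ky Fan's inequality,
\[
n\eta_n^2\le\sum_{j\le n}\eta_j^2\le\sum_{j\le n}s_j(G-I)^2\le Cn(\log n)^{-2\gamma},\qquad n\ge2 .
\]
Now \eqref{e:G} gives $\beta_n\ge\frac1d\log\frac1{\eta_n}\ge\frac\gamma d\log\log n-C'$. Since $\gamma/d>q$, Corollary \ref{c:near} applies. An operator in $S_p$ has $s_n=O(n^{-1/p})$, which gives the last assertion.

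(ii) Take the sequence from the proof of Theorem \ref{t:pack}(ii), with $1-r_n=1/\log(n+2)$. It is not interpolating. Put $E_{nk}:=(\cosh\beta(\lambda_n,\lambda_k))^{-3/2}$. By \eqref{e:FR} with $b=5/4$ and $c=3/2$,
\[
\sum_kE_{nk}(1-|\lambda_k|^2)^{1/2}\le C(1-|\lambda_n|^2)^{1/2},
\]
so $E$ is bounded on $\ell^2$ by Schur's test. Since $d\ge2$, \eqref{e:G} and \eqref{e:far} give, for distinct $n,k\ge N$,
\[
|G_{nk}|\le(\cosh\beta(\lambda_n,\lambda_k))^{-2}\lesssim(\log(N+2))^{-1/2}E_{nk}.
\]
Thus $G-I$ is bounded. Replacing its first $N-1$ rows and columns by zeros is a perturbation of rank less than $2N$, and it leaves an operator of norm $O((\log(N+2))^{-1/2})$. This gives compactness and the bound on the singular values.
\end{proof}

\subsection{Random Sequences}

\begin{proof}[Proof of Corollary \ref{c:poisson}]
Let $\Lambda$ be the process and let $0<\delta\le1/4$. Using a maximal $\delta$-separated set for $\beta$, partition $\Omega$ into Borel cells $E_j$ of diameter at most $2\delta$, in such a way that a ball of radius $R$ meets at most $C_\delta e^{2dR}$ cells. Since $2\nu(E_j)\nu(E_k)\le\nu(E_j)^2+\nu(E_k)^2$,
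\[
\sum_j\nu(E_j)^2\le J\lesssim\iint e^{-(2d+1)\beta(z,w)}\,d\nu(z)\,d\nu(w)\le C_\delta'\sum_j\nu(E_j)^2 .
\]

Suppose that $J=\infty$. The events $\{\#(\Lambda\cap E_j)\ge2\}$ are independent and have probability $\gtrsim\min\{1,\nu(E_j)^2\}$. By the Borel--Cantelli lemma, $\Lambda$ almost surely has two points within distance $2\delta$. Letting $\delta\to0$ along a sequence, we find that $\Lambda$ is almost surely not weakly separated, hence not interpolating.

Suppose that $J<\infty$. The double integral is the expectation of the sum of $e^{-(2d+1)\beta(z,w)}$ over ordered pairs of distinct points of $\Lambda$. So $\sum_ne^{-(2d+1)\beta_n}<\infty$ almost surely. Finite sets are interpolating. If $\Lambda$ is infinite, label it so that $\beta_n$ is non-decreasing. Then $\beta_n\ge(\log n)/(2d+1)-C$, and Corollary \ref{c:near} applies.
\end{proof}

\begin{rem}
Consider the model of \cite{DWW}, with prescribed radii and independent uniform arguments in $\D^d$, and let $N_m$ be the number of points in $I_m$. It is shown in \cite[Section 3.4]{DWW} that $G-I$ is almost surely Hilbert--Schmidt when $\sum N_m^22^{-|m|}<\infty$. As anticipated there, Theorem \ref{t:gram} then gives almost sure interpolation.

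Such sequences need not be uniformly separated, which answers Question 1 of \cite{DWW}. For $d\ge2$, take $\lfloor2^k/k\rfloor$ points with all radii equal to $1-2^{-k}$, for each $k\ge1$. Then $\sum N_m^22^{-|m|}<\infty$, but $\sum_n(1-\rho(0,z_n))=\infty$. In particular, Theorems \ref{t:pack} and \ref{t:gram} are not consequences of Theorem \ref{t:known}.
\end{rem}

\section{Carleson's Condition in the Unit Ball}\label{s:ball}

From now on $\Omega=\B_d$. The implication (b)$\Rightarrow$(a) of Theorem \ref{t:ball} is trivial. We show that (a) gives interpolation and (c), and then that (c) gives (b).

\subsection{Interpolation}
Assume (a). Since $|p_w|\le1$, we may take $s$ to be an integer. Since $|p_w|\ge(1-|w|)/2$, condition (a) forces $|z_n|\to1$. We can therefore list $Z$ in order of non-decreasing modulus, and we write $\prec$ for this order.

\begin{lemma}\label{l:ordered}
With $\ell:=2s$, there is $K<\infty$ such that
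\begin{equation}\label{e:ordered}
\sum_{w\succ z}\int|p_w|^\ell\,d\mu\le K\qquad\text{for all }z\in Z,\ \mu\in\M_z .
\end{equation}
\end{lemma}

\begin{proof}
Let $|w|\ge|z|$ and $\zeta\in\Sp$. By \eqref{e:mob},
\[
|p_{\varphi_z(w)}(\varphi_z(\zeta))|\ge\frac12\,|p_w(\zeta)|\,\frac{|1-\ip\zeta z|}{|1-\ip zw|}.
\]
We have $1-|w|\le1-|z|\le|1-\ip\zeta z|$, so the triangle inequality gives
\[
|1-\ip zw|\le2|1-\ip\zeta z|+2\,\frac{1-|w|}{|p_w(\zeta)|}\le4\,\frac{|1-\ip\zeta z|}{|p_w(\zeta)|}.
\]
Thus $|p_w|^2\le8|p_{\varphi_z(w)}\circ\varphi_z|$ on $\Sp$. The map $\varphi_z$ pushes $\M_z$ forward to $\M_0$, so the sum in \eqref{e:ordered} is at most $8^sK_s(z)$.
\end{proof}

By \eqref{e:ordered} and \eqref{e:dual}, the functions $\phi_w=p_w^\ell$ satisfy the hypothesis of Lemma \ref{l:jones}. If $Z$ is weakly separated, it is therefore interpolating by Lemma \ref{l:interp}(i). This proves the last assertion of Theorem \ref{t:ball}.

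\subsection{Paving}

\begin{proof}[Proof of Theorem \ref{t:ball}, \textnormal{(a)$\Rightarrow$(c)}]
Constants in this proof may depend on $K$ and $\ell$. Let $0<\varepsilon<1/2$ and put
\[
A:=\varepsilon^{-1},\qquad B:=\varepsilon^{-4},\qquad N:=\lceil\varepsilon^{-4\ell-2}\rceil,\qquad\phi_w:=p_{w,A}^{2\ell}.
\]
By \eqref{e:p}, $|\phi_w(w)|\ge(1+\varepsilon)^{-2\ell}$. Outside $Q_B(w)$ we have $|\phi_w|\le A^{2\ell}B^{-\ell}|p_w|^\ell$. Hence
\begin{equation}\label{e:tail}
|\phi_w|\le\one_{Q_B(w)}+\varepsilon^2|p_w|^\ell\quad\text{on }\Sp .
\end{equation}

Given $w\in Z$, consider the points $u\prec w$ for which $Q_B(u)$ meets $Q_B(w)$. Call the last $N$ of them the \emph{neighbours} of $w$, or all of them if there are fewer than $N$. Colour the points of $Z$ one after another with $N+1$ colours, giving each point a colour different from those of its neighbours.

Let $W$ be a colour class and let $z\in W$. We claim that, on $\Sp$,
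\begin{equation}\label{e:colour}
\sum_{w\in W,\ w\succ z}\one_{Q_B(w)}\le\one_{\Sp\setminus Q_B(z)}+\frac1N\sum_{u\in Z,\ u\succ z}\one_{Q_{9B}(u)} .
\end{equation}
Fix $\zeta\in\Sp$, and let $w_1\prec w_2\prec\cdots$ be the points $w\succeq z$ of $W$ with $\zeta\in Q_B(w)$. For $j\ge2$, the shadow of $w_{j-1}$ meets that of $w_j$. But $w_{j-1}$ is not a neighbour of $w_j$, because the two have the same colour. So $w_j$ has $N$ neighbours $u$, all strictly between $w_{j-1}$ and $w_j$, and \eqref{e:engulf} gives $\zeta\in Q_{9B}(u)$ for each of them. The last term of \eqref{e:colour} therefore accounts for all $w_j$ with $j\ge2$. The point $w_1$ contributes to the left side only if $w_1\ne z$, that is, only if $\zeta\notin Q_B(z)$. This proves the claim.

Now let $\mu\in\M_z$ and $Y:=X_z/B$. The function $Y/(1+Y)$ belongs to $\A(\B_d)$, its value at $z$ is at most $1/B$, and its real part is at least $|Y|^2/(1+|Y|)^2$. Outside $Q_B(z)$ we have $|Y|\ge1/2$. Hence $\mu(\Sp\setminus Q_B(z))\le9/B$. Also $\one_{Q_{9B}(u)}\le(9B)^\ell|p_u|^\ell$. Combining \eqref{e:ordered}, \eqref{e:tail} and \eqref{e:colour}, we get
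\[
\sum_{w\in W,\ w\succ z}\int|\phi_w|\,d\mu\le\frac9B+\frac{(9B)^\ell K}N+\varepsilon^2K\le C\varepsilon^2 .
\]
By \eqref{e:dual} and Lemma \ref{l:jones}, there are $\psi_z$, $z\in W$, with $\sum|\psi_z|\le1$ and
\[
|\psi_z(z)|\ge(1-\varepsilon)(1+\varepsilon)^{-2\ell}e^{-2C\varepsilon}\ge1-C'\varepsilon .
\]
For small $\varepsilon$, Lemma \ref{l:interp}(ii) gives $M(W)\le1+C''\varepsilon$. There are at most $3\varepsilon^{-4\ell-2}$ classes, so (c) follows after rescaling $\varepsilon$.
\end{proof}

\subsection{Necessity}
Suppose that $f$ almost peaks at $w$. An arbitrary representing measure may be singular and non-doubling, so it is not clear that its mass near $w$ is detected by $f$. The next lemma shows that it is, up to a small multiple of a wider tail. The commutator estimate in the proof is the one in \cite[Section 6.5]{R}; it underlies the tightness of the ball algebra in the sense of Cole and Gamelin \cite{CG}.

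\begin{lemma}\label{l:local}
Let $s\ge1$ be an integer and let $0<\eta\le1$. There is $\delta\in(0,1)$, depending only on $d$, $s$ and $\eta$, with the following property. If $w\in\B_d$, $f\in\A(\B_d)$, $\|f\|_\infty\le1$ and $\re(1-f(w))\le\delta$, then for every $\mu\in\M_0$
\[
\int|p_w|^{2s}d\mu\le\int|f|\,d\mu+\eta\int|p_w|^sd\mu+3(1-|w|)^s .
\]
\end{lemma}

\begin{proof}
Put $g:=(1-f)\circ\varphi_w$ and $\chi:=\overline{(p_w\circ\varphi_w)}^{\,s}$. By \eqref{e:mob},
\[
\chi(\zeta)=\Bigl(\frac{1-\ip w\zeta}{1+|w|}\Bigr)^s .
\]
Thus $\chi$ is bounded by $1$ and is $s$-Lipschitz on the closed ball. Since $\|f\|_\infty\le1$,
\[
\int|g|^2d\sigma\le2\re(1-f(w))\le2\delta .
\]
As $|g|\le2$, it follows that $\|g\|_{L^{4d}(\sigma)}\lesssim\delta^{1/(4d)}$.

Let $H$ be the Cauchy--Szeg\H{o} integral of $\chi g$. For $z\in\B_d$,
\[
H(z)-\chi(z)g(z)=\int_{\Sp}\frac{\chi(\xi)-\chi(z)}{(1-\ip z\xi)^d}\,g(\xi)\,d\sigma(\xi).
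\]
Since $|\xi-z|^2\le2|1-\ip z\xi|$, the kernel is at most $\sqrt2\,s\,|1-\ip z\xi|^{1/2-d}$ in modulus. The exponent $p=4d/(4d-1)$ satisfies $p(d-1/2)<d$. By \cite[Proposition 1.4.10]{R}, the kernel is therefore bounded in $L^p(\sigma)$, uniformly in $z$ and $w$. By H\"older's inequality, $|H-\chi g|\le\eta/2$ in $\B_d$ if $\delta$ is small enough.

The function $\chi g$ is uniformly continuous. So for $r<1$ close to $1$, the function $\Phi(\zeta):=H(r\varphi_w(\zeta))$ belongs to $\A(\B_d)$ and satisfies
\[
|\Phi-\overline{p_w}^{\,s}(1-f)|\le\eta\quad\text{on }\Sp .
\]
In particular $\|\Phi\|_\infty\le3$. On $\Sp$ we have
\[
|p_w|^{2s}=|p_w|^{2s}f+p_w^s\bigl(\overline{p_w}^{\,s}(1-f)-\Phi\bigr)+p_w^s\Phi .
\]
Integrate this against $\mu$, and use $\int p_w^s\Phi\,d\mu=(1-|w|)^s\Phi(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ball}, \textnormal{(c)$\Rightarrow$(b)}]
We may assume that $L\ge d$ is an integer, and we put $s:=L+1$. Property (c) passes, with the same $L$, to subsets of $Z$ and to their images under automorphisms. It is therefore enough to take $Z$ finite and $\mu\in\M_0$, and to bound $T(1)$ in terms of $d$ and $L$, where
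\[
T(A):=\sum_{w\in Z}\int|p_{w,A}|^{2s}d\mu,\qquad A\ge1 .
\]
All constants below depend only on $d$ and $L$.

By (c) with $\varepsilon=1/2$, $Z$ is a union of boundedly many sets that are $2/3$-separated for $\rho$. So for $\lambda\ge1$ at most $C\lambda^d$ of its points have $1-|w|\ge1/\lambda$. Since $s>d$, \eqref{e:anc} gives
\begin{equation}\label{e:count}
\sum_{w\in Z}(1-|w_A|)^s\le\sum_{w\in Z}\min\{1,A(1-|w|)\}^s\le CA^d .
\end{equation}

Let $\eta:=9^{-s}/4$, and let $\delta$ be given by Lemma \ref{l:local}. Fix $A\ge1$ and apply (c) with $\varepsilon:=\delta/(8A)$; we may assume that the pieces are disjoint. Apply Theorem \ref{t:var} to each piece $W$ with $M'=1+4\varepsilon$, and divide the resulting functions by $M'$. We obtain $f_w\in\A(\B_d)$, $w\in W$, with
\[
\sum_{w\in W}|f_w|\le1,\qquad 0\le1-f_w(w)\le4\varepsilon .
\]
Harnack's inequality for $\re(1-f_w)$, on a complex line through $0$ and $w$, and \eqref{e:anc} give $\re(1-f_w(w_A))\le8A\varepsilon=\delta$. Apply Lemma \ref{l:local} to $f_w$ at the point $w_A$, and sum over $w$ and over the pieces. By \eqref{e:count},
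\begin{equation}\label{e:rec}
T(A)\le L(8A/\delta)^L+\eta\sum_{w\in Z}\int|p_{w,A}|^sd\mu+CA^d .
\end{equation}

Given $\zeta\in\Sp$, choose $l\ge0$ with $2^l\le|1+X_w(\zeta)/A|<2^{l+1}$. Then $|p_{w,A}(\zeta)|\le2^{-l}$ and $|p_{w,2^lA}(\zeta)|\ge1/3$. Therefore
\[
|p_{w,A}|^s\le9^s\sum_{l\ge0}2^{-ls}|p_{w,2^lA}|^{2s},
\]
and \eqref{e:rec} becomes
\[
T(A)\le CA^L+\frac14\sum_{l\ge0}2^{-l(L+1)}\,T(2^lA).
\]
The number $\tau:=\sup_{A\ge1}A^{-L}T(A)$ is finite, because $T(A)\le\#Z$. The last inequality gives $\tau\le C+\tau/2$. Hence $T(1)\le\tau\le2C$, which proves (b) with exponent $2L+2$.
\end{proof}

\subsection{Two Examples}

\begin{rem}
Condition (a) covers sequences that are neither uniformly separated nor increasingly sparse. Let $Z$ be weakly separated and contained in $\B_d\cap\R^d$, and put $F(\zeta):=\sum_j\zeta_j^2$. A real rotation shows that $|1-F(\zeta)|\le8|1-\ip\zeta w|$ for real $w$. Split $Z$ into boundedly many sets to which Lemma \ref{l:overlap} applies with $D=2$. Since $|p_w|\le|p_{w,2}|$, we get
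\[
\sum_{w\in Z}|p_w|^{d+2}\le C\sum_{m\ge0}\min\Bigl\{1,\frac{2^{-m}}{|1-F|}\Bigr\}\le C'\Bigl(1+\log\frac2{|1-F|}\Bigr).
\]
For $\mu\in\M_0$ and $r<1$ we have $\int\log|1-rF|\,d\mu=0$, so Fatou's lemma bounds the integral of the right side independently of $\mu$. The maps $\varphi_a$ with $a\in Z$ preserve $\B_d\cap\R^d$ and the separation constant. Hence (a) holds. If $d\ge3$ and $Z$ is a maximal separated subset of $\B_d\cap\R^d$, then $\sum(1-|z_n|)=\infty$.
\end{rem}

\begin{rem}\label{r:tube}
Let $d\ge2$, let $(\lambda_n)$ be weakly separated in $\D$ with $\sum(1-|\lambda_n|)=\infty$, and put
\[
z_n:=\bigl(\lambda_n,\tfrac12\sqrt{1-|\lambda_n|^2},0,\dots,0\bigr),\qquad
\psi_n(\zeta):=\frac{\zeta_2^2\,(1-|\lambda_n|^2)^2}{(1-\overline{\lambda_n}\zeta_1)^3}.
\]
Then $\psi_n(z_n)=1/4$. Since $|\zeta_2|^2\le1-|\zeta_1|^2$, the sum $\sum|\psi_n|$ is bounded by \eqref{e:FR}. The sequence $(z_n)$ is weakly separated, so it is interpolating by Lemma \ref{l:interp}(i).

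On the other hand, $\rho(z_n,\lambda_ne_1)=1/2$, and the weakly separated sequence $(\lambda_ne_1)$ is not interpolating. So interpolation is not preserved by bounded hyperbolic perturbations. Condition (b) is preserved by them, because $|p_w|\le C_R|p_{w'}|$ whenever $\beta(w,w')\le R$. In particular, the interpolating sequence $(z_n)$ does not satisfy the conditions of Theorem \ref{t:ball}.
\end{rem}

\end{document}
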